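\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Thinning, Poisson suspensions and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danilenko, Kosloff and Roy proved that a locally compact second countable group has property (T) exactly when all of its nonsingular Poisson actions admit absolutely continuous invariant probabilities. We give an elementary proof. If almost all particles of a quasi-invariant Poisson process are deleted at random, the process becomes almost invariant. Property (T) then supplies an invariant process, and a sum of independent copies of it is absolutely continuous with respect to the original one. The converse follows from Chebyshev's inequality for an intensity with a two-valued density. The same example realizes every positive value of the Furstenberg entropy.
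\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonsingular Poisson actions}
Throughout the paper, $G$ is a locally compact second countable group. It has \emph{property} (T) if every continuous unitary representation of $G$ with almost invariant vectors has a nonzero invariant vector.

Let $T=(T_g)_{g\in G}$ be a nonsingular Borel $G$-action on a standard $\sigma$-finite measure space $(X,\mu)$, and put $T_g':=d(\mu\circ T_g^{-1})/d\mu$. Moving each particle of a configuration by $T_g$ defines an action $T_*$ on the Poisson space $(X^*,\mu^*)$, called the \emph{Poisson suspension} of $T$. Following Danilenko, Kosloff and Roy \cite{DKR}, a nonsingular $G$-action is called \emph{Poisson} if it is isomorphic to some $T_*$ with
\begin{equation}\label{eq:aut2}
\sqrt{T_g'}-1\in L^2(\mu)\qquad\text{for all }g\in G.
\end{equation}
By Takahashi's theorem \cite{Tak}, condition \eqref{eq:aut2} is equivalent to the nonsingularity of $T_*$. We will not use this equivalence. Our proof for groups with property (T) needs only that $T_*$ is nonsingular, and in our example for the other groups both conditions are checked directly.

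\subsection{Main results}
Of the results of \cite{DKR}, we reprove the characterization of property (T), which is Theorem~G there, and its companion on entropy, Theorem~H.

\begin{mainthm}\label{th:A}
$G$ has property {\rm(T)} if and only if every nonsingular Poisson $G$-action admits an absolutely continuous invariant probability.
\end{mainthm}

In \cite{DKR}, the ``only if'' part is obtained by applying the Delorme--Guichardet theorem to the cocycle \eqref{eq:aut2}, and then Takahashi's theorem to the resulting invariant intensity. The ``if'' part uses the Connes--Weiss theorem \cite{CW}, an infinite product construction, and a formula for $\sqrt{(T_g)_*'}$ derived in the Fock space. None of these is needed here. Apart from general measure theory, we use three textbook properties of Poisson measures, listed in \S\ref{sub:poisson}, and the existence of Gaussian actions.

The point that we believe to be new is Lemma~\ref{lem:thin}: under thinning, all probabilities $\rho\ll\mu^*$ merge in total variation. It replaces every computation with Radon--Nikodym derivatives in the ``only if'' part. The idea of applying property (T) at a small value of a scaling parameter goes back to Delorme \cite{Del}. For nonsingular Gaussian actions, such a parameter is studied by Arano, Isono and Marrakchi \cite{AIM}.

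The example for the ``if'' part is assembled from known ideas. Gaussian half-spaces serve as almost invariant sets in \cite{CW}, and weighted sums over almost invariant vectors appear in \cite{AW}. Sets that are moved by a finite but unbounded amount were related to property (T) by Robertson and Steger \cite{RS}; see \cite{CDH} for locally compact groups. The closest construction is that of Danilenko \cite{Dan}, who modifies an invariant intensity along almost invariant sets in a countable disjoint union. He obtains ergodic Poisson actions of every Krieger type, and Berendschot and Vaes \cite{BV} prescribe the associated flow within a large class. Those finer results require considerably more work. Theorem~\ref{th:A} does not ask for ergodicity, and our example is not claimed to have it.

Given a probability $\kappa$ on $G$, the \emph{Furstenberg entropy} of a nonsingular action $R$ on a probability space $(Y,\nu)$ is
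\[
h_\kappa(R,\nu):=-\int_G\int_Y\log\frac{d(\nu\circ R_g^{-1})}{d\nu}\,d\nu\,d\kappa(g).
\]
In our example the inner integral is the mean of a difference of two Poisson variables. This gives the following, without the stochastic integrals used in \cite{DKR}.

\begin{mainthm}\label{th:B}
Suppose that $G$ does not have property {\rm(T)}, and let $\kappa\ne\delta_e$ be a probability on $G$. There are a nonsingular $G$-action $T$ on an infinite measure space $(X,\mu)$ satisfying \eqref{eq:aut2} and a constant $c\in(0,\infty)$ such that, for every $t>0$, the action $T_*$ is $(t\mu)^*$-nonsingular, has no invariant probability $\rho\ll(t\mu)^*$, and satisfies
\[
h_\kappa(T_*,(t\mu)^*)=ct.
\]
\end{mainthm}

This covers every generating $\kappa$. The case $\kappa=\delta_e$ has to be excluded, since then every action has zero entropy.

\subsection{Sections overview}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. The two implications of Theorem~\ref{th:A} are proved in Sections~\ref{sec:T} and~\ref{sec:nonT}. Theorem~\ref{th:B} is proved in Section~\ref{sec:entropy}.

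\section{Poisson suspensions}\label{sec:prelim}

\subsection{Superposition and thinning}
Let $X^*$ be the set of at most countable sums $\omega=\sum_i\delta_{x_i}$ of point masses in $X$. It carries the $\sigma$-algebra generated by the maps $N_A(\omega):=\omega(A)$, where $A\subset X$ is Borel. We write $g\omega:=\omega\circ T_g^{-1}$, and we denote in the same way by $g\mu$ and $g\rho$ the images of measures on $X$ and on $X^*$. The total variation norm is denoted by $\|\cdot\|$.

Let $\rho$ and $\sigma$ be probabilities on $X^*$. Their \emph{superposition} $\rho*\sigma$ is the image of $\rho\otimes\sigma$ under addition. For $0<t\le1$, the \emph{thinning} $\Theta_t\rho$ is the law of $\sum_i\epsilon_i\delta_{x_i}$, where $\sum_i\delta_{x_i}$ has law $\rho$ and the $\epsilon_i$ are independent coin tosses, equal to $1$ with probability $t$ and to $0$ otherwise.

Both operations commute with $G$ and preserve absolute continuity. The maps $\Theta_t$ and $\rho\mapsto\rho*\sigma$ are given by Markov kernels, so they do not increase distances in $\|\cdot\|$. Moreover, $\Theta_t(\rho*\sigma)=\Theta_t\rho*\Theta_t\sigma$.

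\subsection{Poisson measures}\label{sub:poisson}
For a $\sigma$-finite measure $\alpha$ on $X$, the \emph{Poisson measure} $\alpha^*$ is the probability on $X^*$ under which each $N_A$ is Poisson with mean $\alpha(A)$, and disjoint sets have independent counts. Thus $g(\alpha^*)=(g\alpha)^*$. We use the following facts \cite[Chapters~3 and~5]{LP}.
\begin{enumerate}
\item[(P1)] $(\alpha+\beta)^*=\alpha^**\beta^*$.
\item[(P2)] $\Theta_t\alpha^*=(t\alpha)^*$.
\item[(P3)] If $0<\alpha(X)<\infty$, then $\alpha^*$ is the law of a Poisson number, with mean $\alpha(X)$, of independent points with law $\alpha/\alpha(X)$. Consequently, if $\beta=f\alpha$ and $\beta(X)=\alpha(X)$, then $\beta^*$ has density $\sum_i\delta_{x_i}\mapsto\prod_if(x_i)$ with respect to $\alpha^*$.
\end{enumerate}

\subsection{Koopman representations}\label{sub:koopman}
Suppose that $g\mu^*\sim\mu^*$ for every $g\in G$. Then the \emph{Koopman representation}
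\[
U_gf(\omega):=\sqrt{\frac{d(g\mu^*)}{d\mu^*}(\omega)}\;f(g^{-1}\omega),\qquad f\in L^2(\mu^*),
\]
is continuous, for the usual reason. Namely, the map $(g,\omega)\mapsto N_A(g\omega)=\int1_A(T_gx)\,d\omega(x)$ is jointly measurable when $\omega$ ranges over the conull set of configurations that are finite on each member of a fixed exhaustion of $X$ by sets of finite measure. So the functions $g\mapsto\mu^*(E\cap g^{-1}F)$ are Borel. Hence $g\mapsto(T_g)_*$ is a Borel homomorphism into the Polish group of nonsingular transformations of $(X^*,\mu^*)$, and it is therefore continuous \cite[Theorem~9.10]{Kec}.

In particular, $g\mapsto g\mu^*=(U_g1)^2\mu^*$ is norm continuous. Since $(\sqrt s-1)^2\le|s-1|$ for $s\ge0$, we also have
\begin{equation}\label{eq:hell}
\|U_g1-1\|_2^2\le\|g\mu^*-\mu^*\|.
\end{equation}

\section{Groups with property (T)}\label{sec:T}

A density with respect to $\mu^*$ depends essentially on finitely many particles, and a strong thinning is likely to delete all of them. The next lemma makes this precise.

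\begin{lem}\label{lem:thin}
Let $\mathcal K$ be a norm compact set of probabilities on $X^*$ that are absolutely continuous with respect to $\mu^*$. Then
\[
\lim_{t\to0}\,\sup_{\rho\in\mathcal K}\|\Theta_t\rho-(t\mu)^*\|=0.
\]
\end{lem}

\begin{proof}
Call a probability $h\mu^*$ \emph{local} if $h(\omega)$ depends only on the restriction $\omega|_A$ to some set $A$ of finite measure. By martingale convergence along an exhaustion of $X$, every probability $\rho\ll\mu^*$ is a norm limit of local ones. So, for each $\epsilon>0$, the set $\mathcal K$ is covered by finitely many $\epsilon$-balls with local centers. Since $\Theta_t$ does not increase distances, it suffices to treat a single local $\rho=h\mu^*$.

Put $\sigma:=(\mu|_A)^*$ and $\tau:=(\mu|_{X\setminus A})^*$. By (P1), $\mu^*=\sigma*\tau$ and $\rho=(h\sigma)*\tau$. Hence, by (P2),
\[
\|\Theta_t\rho-(t\mu)^*\|=\|\Theta_t(h\sigma)*\Theta_t\tau-\Theta_t\sigma*\Theta_t\tau\|\le\|\Theta_t(h\sigma)-\Theta_t\sigma\|.
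\]
Both $h\sigma$ and $\sigma$ are carried by finite configurations, and a configuration of $k$ particles is thinned to the empty one with probability $(1-t)^k$. So both $\Theta_t(h\sigma)$ and $\Theta_t\sigma$ converge in norm, as $t\to0$, to the point mass at the empty configuration.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{th:A}]
Let $G$ have property (T), and let $T_*$ be $\mu^*$-nonsingular. Put $\nu_n:=(\mu/n)^*=\Theta_{1/n}\mu^*$. Then $g\nu_n=\Theta_{1/n}(g\mu^*)$ is equivalent to $\nu_n$ for each $g$. For a compact $K\subset G$, Lemma~\ref{lem:thin} applies to $\mathcal K=\{g\mu^*:g\in K\}$ and gives
\[
\sup_{g\in K}\|g\nu_n-\nu_n\|\to0\qquad\text{as }n\to\infty.
\]
By \eqref{eq:hell} for the intensities $\mu/n$, the direct sum of the Koopman representations on the spaces $L^2(\nu_n)$ has almost invariant vectors. It therefore has a nonzero invariant vector, and so some summand $L^2(\nu_n)$ contains an invariant unit vector $f$. Then $\rho:=|f|^2\nu_n$ is an invariant probability. Its $n$-fold superposition is also invariant, and by (P1),
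\[
\rho^{*n}\ll\nu_n^{*n}=\mu^*.\qedhere
\]
\end{proof}

\section{Groups without property (T)}\label{sec:nonT}

\subsection{The construction}\label{sub:construction}
Suppose that $G$ does not have property (T). Take a continuous unitary representation $V$ with almost invariant vectors and no nonzero invariant vector, and regard it as an orthogonal representation on a real Hilbert space $\mathcal H$. Fix compact sets $K_1\subset K_2\subset\cdots$ with union $G$. Choose unit vectors $\xi_1,\xi_2,\dots$ such that the angle $\theta_n(g)\in[0,\pi]$ between $\xi_n$ and $V_g\xi_n$ satisfies
\begin{equation}\label{eq:small}
\theta_n(g)\le2^{-n}\qquad\text{for all }g\in K_n\text{ and }n\ge2.
\end{equation}
The vector $\xi_1$ is arbitrary. Passing to the closed span of the orbits of the $\xi_n$, we may assume that $\mathcal H$ is separable.

For each $n$ there is $g_n\in G$ with
\begin{equation}\label{eq:large}
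\theta_n(g_n)\ge\pi/3.
\end{equation}
Otherwise the closed convex hull of the orbit of $\xi_n$ would lie in the half-space $\{\eta:\langle\eta,\xi_n\rangle\ge1/2\}$, and its unique element of least norm would be a nonzero invariant vector.

We now take the Gaussian action of $V$; see \cite[\S A.7]{BHV}, and \cite{Mac} for its realization by point maps. This is a measure preserving Borel $G$-action $S$ on a standard probability space $(\Omega,\gamma)$, together with a linear isometry $\xi\mapsto\widehat\xi$ of $\mathcal H$ onto a space of centered Gaussian variables, such that $\widehat{V_g\xi}=\widehat\xi\circ S_g^{-1}$. Let $C_n:=\{\widehat\xi_n>0\}$. The rotation invariance of the standard Gaussian measure in the plane gives
\begin{equation}\label{eq:angle}
\gamma(C_n)=\frac12,\qquad\gamma(S_gC_n\setminus C_n)=\gamma(C_n\setminus S_gC_n)=\frac{\theta_n(g)}{2\pi}.
\end{equation}

Let $G$ act on $X:=\Omega\times\{1,2,\dots\}$ by $T_g(y,n):=(S_gy,n)$. This action preserves the non-atomic infinite measure $\lambda:=\sum_nn\,\gamma\otimes\delta_n$. Put
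\[
B_n:=C_n\times\{n\},\qquad B:=\bigcup_nB_n,\qquad\mu:=(1+1_B)\lambda.
\]
By \eqref{eq:angle}, the sets $D_g^+:=T_gB\setminus B$ and $D_g^-:=B\setminus T_gB$ both have $\lambda$-measure
\[
d(g):=\frac1{2\pi}\sum_{n\ge1}n\,\theta_n(g),
\]
which is finite by \eqref{eq:small}.

\subsection{Absence of invariant probabilities}
The ``if'' part of Theorem~\ref{th:A} is the case $t=1$ of the following proposition.

\begin{prop}\label{prop:example}
The action $T$ satisfies \eqref{eq:aut2}. For every $t>0$, its suspension is $(t\mu)^*$-nonsingular, with
\begin{equation}\label{eq:RN}
\frac{d\big(g(t\mu)^*\big)}{d(t\mu)^*}(\omega)=2^{\,\omega(D_g^+)-\omega(D_g^-)},
\end{equation}
and there is no invariant probability $\rho\ll(t\mu)^*$.
\end{prop}

\begin{proof}
Since $g\mu=(1+1_{T_gB})\lambda$, the derivative $T_g'$ equals $2$ on $D_g^+$, equals $1/2$ on $D_g^-$, and equals $1$ elsewhere. Both $\mu$ and $g\mu$ give the set $D_g^+\cup D_g^-$ the finite mass $3d(g)$. This proves \eqref{eq:aut2}. Formula \eqref{eq:RN} follows by applying (P3) on this set and adding, by (P1), the common Poisson process on its complement.

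By \eqref{eq:angle} and \eqref{eq:large},
\[
\mu(B_n)=n,\qquad\mu(T_{g_n}B_n)=n\Big(1-\frac{\theta_n(g_n)}{2\pi}\Big)\le\frac{5n}6.
\]
Consider the events
\[
E_n:=\{N_{B_n}\le\tfrac{11}{12}tn\},\qquad F_n:=\{N_{T_{g_n}B_n}>\tfrac{11}{12}tn\}.
\]
The variance of a Poisson variable equals its mean, so by Chebyshev's inequality each of these events has $(t\mu)^*$-measure at most $144/(tn)$. Hence $\rho(E_n)+\rho(F_n)\to0$ for every probability $\rho\ll(t\mu)^*$. On the other hand, $g_n^{-1}F_n$ is the complement of $E_n$. So $\rho(E_n)+\rho(F_n)=1$ for every invariant probability $\rho$.
\end{proof}

\begin{rem}
Let $H$ be a closed subgroup of $G$. The pair $(G,H)$ has property (T) if every continuous unitary representation of $G$ with almost invariant vectors has a nonzero $H$-invariant vector. This holds if and only if every nonsingular Poisson $G$-action admits an absolutely continuous $H$-invariant probability. The proof is the same: require only $H$-invariance of $f$ and $\rho$ in Section~\ref{sec:T}, and use the $H$-orbit of $\xi_n$ to find $g_n\in H$ in \eqref{eq:large}.
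\end{rem}

\section{Furstenberg entropy}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{th:B}]
We make two choices in \S\ref{sub:construction}. First, we take $K_n$ so large that $\kappa(G\setminus K_n)\le2^{-n}$. Then \eqref{eq:small} gives $\int\theta_n\,d\kappa\le(1+\pi)2^{-n}$ for $n\ge2$, so $\int d(g)\,d\kappa(g)<\infty$.

Second, we add the regular representation to $V$. Compact groups have property (T), so $G$ is not compact and this creates no invariant vectors. Now $V$ is faithful. Pick $g_0\ne e$ in the support of $\kappa$, and choose $\xi_1$ with $V_{g_0}\xi_1\ne\xi_1$. Then $\theta_1>0$ on a neighborhood of $g_0$, so $\int d(g)\,d\kappa(g)>0$.

In view of Proposition~\ref{prop:example}, it remains to compute the entropy. Since $\mu(D_g^+)=d(g)$ and $\mu(D_g^-)=2d(g)$, formula \eqref{eq:RN} yields
\[
h_\kappa(T_*,(t\mu)^*)=\log2\int_G\big(t\mu(D_g^-)-t\mu(D_g^+)\big)\,d\kappa(g)=t\log2\int_Gd(g)\,d\kappa(g).\qedhere
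\]
\end{proof}

\end{document}
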